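\documentclass[abstract]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dg}{\mathrm{d}_{\mathfrak{g}}}
\newcommand{\dM}{\mathrm{d}_{M}}
\newcommand{\ip}{\,\lrcorner\,}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Lagrangian multiforms for non-Hamiltonian Lie group actions}
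\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that the equations of a Lie group action on a manifold can be derived from a Lagrangian multiform even if the action preserves no symplectic structure. The group serves as multi-time, and the Lagrangian is an autonomous differential form on the product of the group and the manifold, with no auxiliary fields. Lagrangian 1-forms of this kind describe only Hamiltonian actions. We prove that, for each $d\geq2$, every action whose orbits have dimension at least $d+1$ is described by a Lagrangian $d$-form which is affine in the velocities and satisfies the closure relation. A transitive action is described by a 2-form if and only if the manifold has dimension at least three. For all but finitely many semisimple Lie algebras no assumption on the orbits is needed: every action on a manifold of dimension at least two is described by a 3-form, and this degree cannot be lowered.
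\end{abstract}

\section{Introduction}

Lagrangian multiform theory, initiated by Lobb and Nijhoff \cite{LN}, derives a whole family of compatible equations from one variational principle. The Lagrangian is a $d$-form on a space of independent variables, the \emph{multi-time}, and a field is critical if the action over every $d$-dimensional submanifold is stationary. This leads to the multi-time Euler-Lagrange equations \cite{Suris,SV}. One also asks for the \emph{closure relation}, which says that the form is closed on solutions.

General constructions of multiforms usually start from a structure that the flows preserve. This may be a Lagrangian of which they are variational symmetries \cite{PS,SNC,PV}, the symplectic form of a coadjoint orbit \cite{CDS}, or a symplectic operator \cite{VV}.

Caudrelier, Nijhoff, Sleigh and Vermeeren \cite{CNSV} extended the theory to non-commuting flows by taking a Lie group $G$ as multi-time. For a Newtonian system with a group of variational symmetries they constructed a 1-form whose critical fields are exactly the orbit maps of the group \cite[Theorem 4.3]{CNSV}. As a wider aim they proposed a variational theory of Lie group actions on manifolds. The most general result in this direction that we know of is due to Caudrelier and Harland \cite{CH}. They take the Lagrangian to be a 1-form on $G\times M$, where $M$ is the phase space, and show that \emph{Hamiltonian} actions are variational. This leaves out all actions on odd-dimensional manifolds, as well as the projective and conformal actions of classical geometry. No other choice of 1-form can describe these (Proposition \ref{prop-one}).

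In the present paper we remove the Hamiltonian hypothesis by raising the degree of the form, while keeping the fields and the type of Lagrangian used in \cite{CH}. Our main result, Theorem \ref{thm-main}, says that for $d\geq 2$ \emph{every} smooth action whose orbits have dimension at least $d+1$ is described by a Lagrangian $d$-form with the closure relation. The result is global, and it needs no invariant structure, compactness or properness. For $d=2$ the bound is sharp, and we obtain a complete answer for transitive actions (Corollary \ref{cor-transitive}). Theorem \ref{thm-groups} drops the assumption on the orbits for a class of Lie algebras which contains all but finitely many of the semisimple ones. For these, every action on a manifold of dimension at least two is described by a 3-form.

Our Lagrangians are built in a finite-dimensional version of the variational bicomplex \cite{Anderson}; the same double complex is used for homotopy moment maps in \cite{FLZ}. The orbits are critical because the exterior derivative of the Lagrangian has a double zero on them, a familiar device in multiform theory \cite{SNC,CNSV,RV}. The construction also parallels that of a Lagrangian from a presymplectic current in the classical inverse problem \cite{Khavkine}. As in that problem, the difficulty is that the Euler-Lagrange equations may have unwanted additional solutions. Our contribution is to show that these can be removed globally, and to identify cases where they cannot. Forms of higher degree were used earlier by Gaeta and Morando \cite{GM1,GM2} for volume-preserving flows and involutive systems. There the flows appear as characteristics of the variational problem, whereas here they are the critical fields themselves.

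Section \ref{sec-background} recalls the variational principle and the Hamiltonian case. In Section \ref{sec-complex} we construct a family of Lagrangian $d$-forms for an arbitrary action. In Section \ref{sec-orbits} we prove that a generic member of this family describes the action if the orbits are large, and we give an explicit 2-form for Riccati flows. Section \ref{sec-nondeg} deals with non-degeneracy and with actions that have arbitrary orbits. Section \ref{sec-conclusions} lists some remaining questions.

\section{Background: Lagrangian structure of Hamiltonian group actions}
\label{sec-background}

Let a Lie group $G$ with Lie algebra $\g$ act smoothly from the left on a manifold $M$ of dimension $n\geq1$. All manifolds are second countable. A \emph{field} is a smooth map $z:U\to M$, defined on an open subset $U\subset G$. As in \cite{CNSV}, we put for $\xi\in\g$
\[
(\partial_\xi z)(g)=\frac{\d}{\d s}\Big|_{s=0}z(\exp(s\xi)g)\,,\qquad
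V_\xi(x)=\frac{\d}{\d s}\Big|_{s=0}\exp(s\xi)\cdot x\,.
\]
The vector fields $\partial_\xi$ are invariant under right translations, and we fix the sign of the bracket by $[\partial_\xi,\partial_\eta]=\partial_{[\xi,\eta]}$. We use them to identify each $T_gG$ with $\g$, and $\Lambda^k\g^*$ with the right-invariant $k$-forms on $G$. Dual bases of $\g$ and $\g^*$ are denoted by $e_i$ and $e^i$, and $e^I$ stands for a wedge product of the $e^i$. We regard $V(x)$ as a linear map $\g\to T_xM$. Its rank is the dimension of the orbit of $x$.

To a field $z$ we associate the linear maps $\theta(g):\g\to T_{z(g)}M$ given by
\begin{equation}\label{theta}
\theta_\xi=\partial_\xi z-V_\xi(z)\,.
\end{equation}
If we write $z(g)=g\cdot y(g)$, then $\theta=g_*\,\d y$. Hence $\theta=0$ if and only if $z$ is locally an orbit map $g\mapsto g\cdot x$. Following \cite{CNSV}, we call such fields \emph{symmetry group solutions}.

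\begin{definition}\label{def-var}
A \emph{Lagrangian $d$-form}, $d\geq1$, is a $d$-form $\cL$ on $G\times M$ which is invariant under right translations of $G$. We write $\cL[z]$ for its pull-back by $g\mapsto(g,z(g))$. A field $z$ is \emph{critical} if
\[
\frac{\d}{\d\varepsilon}\Big|_{\varepsilon=0}\int_\Gamma\cL[z_\varepsilon]=0
\]
for every compact oriented $d$-dimensional submanifold $\Gamma\subset U$ and every variation $z_\varepsilon$ of $z$ which equals $z$ near $\partial\Gamma$. The action is \emph{variational in degree $d$} if there is a Lagrangian $d$-form whose critical fields are exactly the symmetry group solutions.
\end{definition}

This is the variational principle of \cite{CNSV}, applied to phase-space Lagrangians as in \cite{CH}. Some restriction on the Lagrangian is needed for the question to have content. Otherwise one could add momenta and lift the action to $T^*M$, or hide the action in an explicit dependence on $g$, or use a sum of squares such as $|\theta|^2e^1$. Definition \ref{def-var} excludes all three.

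\paragraph{Multi-time Euler-Lagrange equations}
For Lagrangians of this type, criticality has a simple description. The second statement below is the condition $\delta\d\cL=0$ of \cite{CNSV}.

\begin{lemma}\label{lemma-EL}
A field $z$ is critical if and only if, at every $g\in U$,
\begin{equation}\label{EL}
(w\ip\d\cL)[z]=0\qquad\text{for all }w\in T_{z(g)}M\,.
\end{equation}
In that case $\frac{\d}{\d\varepsilon}\big|_{\varepsilon=0}\d\cL[z_\varepsilon]=0$ for every variation $z_\varepsilon$ of $z$.
\end{lemma}

\begin{proof}
Let $\dot z$ be the derivative of $z_\varepsilon$ at $\varepsilon=0$. By Cartan's formula, the derivative of $\cL[z_\varepsilon]$ is $(\dot z\ip\d\cL)[z]+\d\big((\dot z\ip\cL)[z]\big)$. The second term integrates to zero over $\Gamma$. Since $\Gamma$ can be tangent to any $d$-plane and $\dot z$ is arbitrary away from $\partial\Gamma$, we obtain \eqref{EL}. The derivative of $\d\cL[z_\varepsilon]$ is $\d\big((\dot z\ip\d\cL)[z]\big)$, which then vanishes.
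\end{proof}

\paragraph{Lagrangian 1-forms}
Every Lagrangian 1-form can be written as
\begin{equation}\label{one-form}
\cL=a-\sum_iH_i\,e^i\,,\qquad a\in\Omega^1(M)\,,\quad H_i\in C^\infty(M)\,.
\end{equation}
Equation \eqref{EL} becomes $(\partial_{e_i}z)\ip\d a=-\d H_i$. If $\d a$ is symplectic and the $H_i$ are the components of a moment map, these are the equations $\theta=0$. This is how Hamiltonian actions are described in \cite{CH}.

\section{Lagrangian forms associated to a group action}
\label{sec-complex}

\subsection{A double complex of invariant forms}

Let $C^{k,l}=\Lambda^k\g^*\otimes\Omega^l(M)$, and let $\Lie_\xi$ be the Lie derivative along $V_\xi$. We define two commuting operators by
\[
\dM(\nu\otimes\sigma)=\nu\otimes\d\sigma\,,\qquad
\dg(\nu\otimes\sigma)=\d\nu\otimes\sigma+\sum_i(e^i\wedge\nu)\otimes\Lie_{e_i}\sigma\,.
\]
The second is the Chevalley-Eilenberg differential. For $\sigma\in\Omega^l(M)$, let $\widehat\sigma$ be the form on $G\times M$ obtained by composing $\sigma$ with the projection $(\partial_\xi,w)\mapsto w-V_\xi$ in each argument. For $c=\sum_Ie^I\otimes c_I\in C^{k,l}$ we put
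\[
\widehat c=\sum_Ie^I\wedge\widehat{c_I}\,,\qquad\text{so that}\qquad
\widehat c\,[z]=\sum_Ie^I\wedge\theta^*c_I\,.
\]
The vectors $(\partial_\xi,V_\xi)$ span a right-invariant complement to $TM$ in $T(G\times M)$. Hence $c\mapsto\widehat c$ identifies $\bigoplus C^{k,l}$ with the space of all right-invariant forms on $G\times M$.

For $c\in C^{k,2}$ and $v,w\in T_xM$ we will also need the $k$-form on $G$ given by
\[
c^x(v,w)=\sum_I(g^*c_I)_x(v,w)\,e^I\,.
\]

\begin{prop}\label{prop-d}
For $c\in C^{k,l}$ we have $\d\widehat c=\widehat{\dg c}+(-1)^k\,\widehat{\dM c}$. If $l=2$, then
\begin{equation}\label{d-on-G}
(\dg c)^x(v,w)=\d\big(c^x(v,w)\big)\,.
\end{equation}
\end{prop}

\begin{proof}
The diffeomorphism $(g,y)\mapsto(g,g\cdot y)$ sends $(\partial_\xi,w)$ to $(\partial_\xi,V_\xi+g_*w)$. It therefore pulls $\widehat c$ back to $\sum_Ie^I\wedge g^*c_I$, where $g^*c_I$ is regarded as a form on $M$ depending on the parameter $g$. Both claims follow from $\partial_\xi(g^*\sigma)=g^*\Lie_\xi\sigma$ and the fact that $g^*$ commutes with the exterior derivative of $M$.
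\end{proof}

For $\beta\in C^{d-1,2}$ and $x\in M$ we define a linear map
\[
K_\beta:\Hom(\g,T_xM)\to\Lambda^d\g^*\otimes T_x^*M\,,\qquad
(K_\beta\theta)(w)=\sum_Ie^I\wedge\theta^*(w\ip\beta_I)\,.
\]
It depends only on the value $\beta(x)$.

\begin{lemma}\label{lemma-K}
Let $\cL$ be a Lagrangian $d$-form and let $\beta$ be the component of $\d\cL$ in $C^{d-1,2}$.
\begin{enumerate}[(i)]
\item If $\d\cL=\widehat\beta$, then a field is critical if and only if $K_\beta\theta=0$.
\item If all symmetry group solutions are critical, then $\dg\beta=0$, and a field with $\rank\theta\leq1$ everywhere is critical if and only if $K_\beta\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\d\cL=\sum_l\widehat{c_l}$ with $c_l\in C^{d+1-l,l}$. The term $c_0$ does not contribute to \eqref{EL}. For $l\geq1$ the contribution of $c_l$ is linear in the minors of $\theta$ of size $l-1$, and that of $c_2=\beta$ is $(-1)^{d-1}K_\beta\theta$. This proves (i).

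If $\theta=0$, only $c_1$ contributes. There is a symmetry group solution through every point of $G\times M$, so the hypothesis of (ii) gives $c_1=0$. The component of $\d(\d\cL)=0$ in $C^{d,2}$ now reads $\dg\beta=0$. Finally, if $\rank\theta\leq1$, the terms with $l\geq3$ do not contribute.
\end{proof}

Fields with $\rank\theta\leq1$ are obtained from a curve $\gamma$ in $M$ and a real function $s$ on $U$ by setting $z(g)=g\cdot\gamma(s(g))$. For such a field $\theta=g_*\gamma'(s)\,\d s$, and the equation $K_\beta\theta=0$ becomes
\begin{equation}\label{rank-one}
\beta^{\gamma(s)}(\gamma'(s),w)\wedge\d s=0\qquad\text{for all }w\in T_{\gamma(s)}M\,.
\end{equation}
These fields show that 1-forms cannot reach beyond the Hamiltonian case.

\begin{prop}\label{prop-one}
If the critical fields of the 1-form \eqref{one-form} are exactly the symmetry group solutions, then $V_{e_i}\ip\d a=-\d H_i$ for all $i$, and $\d a$ is symplectic on a dense open set. In particular, $n$ is even.
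\end{prop}

\begin{proof}
The first claim is Equation \eqref{EL} for symmetry group solutions. It implies that $\beta=\d a$ is invariant under the identity component of $G$. Suppose that $\d a$ is degenerate on a non-empty open set. It has constant rank on a smaller open set, so there is an immersed curve $\gamma$ with $\gamma'\ip\d a=0$. Then \eqref{rank-one} holds near the identity for any function $s$, and we obtain critical fields with $\theta\neq0$.
\end{proof}

\subsection{Building a $d$-form from a group action}

\begin{definition}
A Lagrangian $d$-form is \emph{of quadratic type} if $\d\cL=\widehat\beta$ with $\beta\in C^{d-1,2}$. It is \emph{non-degenerate} if in addition $K_\beta$ is injective at every point of $M$.
\end{definition}

If $\cL$ is of quadratic type, then all symmetry group solutions are critical, and $\d\cL[z]$ is quadratic in $\theta$. So the closure relation holds, with a double zero. If $\cL$ is non-degenerate, then its Euler-Lagrange equations reduce to $\theta=0$ by linear algebra alone.

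From now on let $d\geq2$, and fix any Lagrangian $d$-form $\cL_0$ of quadratic type, with $\d\cL_0=\widehat{\beta_0}$. The choice $\cL_0=0$ is always available. For $\alpha\in C^{d-2,1}$ we define
\begin{equation}\label{L-alpha}
\cL_\alpha=\cL_0+(-1)^{d-1}\,\widehat{\dg\alpha}\,.
\end{equation}
By Proposition \ref{prop-d} and $\dg^2=0$, this form is of quadratic type, with
\begin{equation}\label{beta-alpha}
\beta=\beta_0+\dg\dM\alpha\,.
\end{equation}
If $\cL_0=0$, then $\cL_\alpha[z]$ is linear in $\theta$, hence affine in the velocities. If moreover $d=2$, then $\alpha$ is an ordinary 1-form on $M$ and
\[
\cL_\alpha[z](\partial_\xi,\partial_\eta)=(\Lie_\eta\alpha)(\partial_\xi z-V_\xi)-(\Lie_\xi\alpha)(\partial_\eta z-V_\eta)\,.
\]
With $\omega=\d\alpha$, its multi-time Euler-Lagrange equations are
\begin{equation}\label{EL-two}
\theta_\eta\ip\Lie_\xi\omega=\theta_\xi\ip\Lie_\eta\omega\qquad\text{for all }\xi,\eta\in\g\,.
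\end{equation}

\begin{remark}\label{rem-coboundary}
Up to an exact form, $\cL_\alpha-\cL_0$ equals $\widehat{\dM\alpha}$, which itself has a double zero on symmetry group solutions. It changes $\beta$ by a coboundary and supplies no new conservation law. This is why it exists for every action. Allowing $\cL_0\neq0$ means that the theorems below hold within each class in $H^{d-1}(\g,\Omega^2(M))$ that comes from a form of quadratic type.
\end{remark}

We will use the following test values of $\dg\dM\alpha$. Let $\tau,\sigma\in T_x^*M$ and $\nu\in\Lambda^{d-2}\g^*$. Choose functions $f_1,f_2$ on $M$ with $f_1(x)=0$, $\d f_1(x)=\tau$ and $\d f_2(x)=\sigma$. For $\alpha=\nu\otimes\frac12f_1^2\,\d f_2$ we have $\dM\alpha=\nu\otimes f_1\,\d f_1\wedge\d f_2$, and therefore
\begin{equation}\label{test}
(\dg\dM\alpha)(x)=(V^*\tau\wedge\nu)\otimes(\tau\wedge\sigma)\,.
\end{equation}

\subsection{Generic Lagrangian forms}

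We give $C^{d-2,1}$ the topology of uniform convergence of all derivatives on compact sets. A property holds for \emph{generic} $\alpha$ if it holds on a countable intersection of dense open sets. Since $C^{d-2,1}$ is a Fr\'echet space, countably many generic properties hold simultaneously on a dense set. The following lemma is a standard consequence of the parametric transversality theorem \cite[Chapter 2]{GP}: if a smooth finite-dimensional family of maps is jointly transverse to a submanifold, then so is almost every member.

\begin{lemma}\label{lemma-generic}
Let $\alpha\mapsto F_\alpha$ be a continuous affine map from $C^{d-2,1}$ to the smooth sections of a vector bundle over a manifold $Y$. Let $r(y)$ be the rank of the linear part of $\alpha\mapsto F_\alpha(y)$.
\begin{enumerate}[(i)]
\item If $r(y)$ equals the rank of the bundle for all $y$, then $F_\alpha$ is transverse to the zero section for generic $\alpha$.
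\item If $r(y)>\dim Y$ for all $y$, then $F_\alpha$ has no zeros for generic $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each point has an open neighbourhood $Y_1$ on which a fixed finite-dimensional subspace $E\subset C^{d-2,1}$ already gives full rank. Let $Y_0\subset Y_1$ be a compact neighbourhood of the point. Transversality on $Y_0$ is an open condition on $\alpha$. It is dense, by parametric transversality applied to the family $F_{\alpha+\alpha'}$, $\alpha'\in E$. Countably many sets $Y_0$ cover $Y$.

(ii) Locally we can trivialise the bundle and select $\dim Y+1$ components of $F_\alpha$ to which (i) applies. For these components, transversality means that there are no zeros.
\end{proof}

A vector in $\g$ is \emph{rational} if it has rational coordinates in the basis $e_i$, and a subspace is rational if it is spanned by rational vectors. There are countably many of these. Finitely many rank inequalities of the form ``rank $\geq k$'', each of which holds for some $p$-tuple of vectors, hold simultaneously for some rational $p$-tuple, because each of them follows from the non-vanishing of a non-zero polynomial. For a subspace $\p\subset\g$ we write $M_\p$ for the open set on which $V(x)|_\p$ is injective. On this set, $V^*:T_x^*M\to\p^*$ is onto.

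\section{Lagrangian $d$-forms for actions with large orbits}
\label{sec-orbits}

\begin{thm}\label{thm-main}
Let $d\geq2$, and suppose that all orbits have dimension at least $d+1$. For generic $\alpha$, a field is critical for $\cL_\alpha$ if and only if it is a symmetry group solution. In particular, the action is variational in degree $d$, with a Lagrangian that is affine in the velocities and satisfies the closure relation.
\end{thm}

In general we cannot prove this by making $K_\beta$ injective, as Example \ref{ex-SU2} will show. Instead we use differential consequences of the Euler-Lagrange equations. Three lemmas treat the possible values of $\theta$. In all of them, $\beta$ is given by \eqref{beta-alpha} and the hypothesis of the theorem is in force, so that $n\geq3$.

\begin{lemma}\label{lemma-high}
Let $\p\subset\g$ be a subspace of dimension $d+1$. For generic $\alpha$ the following holds. If $z$ is critical and $z(g)\in M_\p$, then $\theta(g)|_\p$ has rank at most one or is a multiple of $V(z(g))|_\p$.
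\end{lemma}

\begin{proof}
We restrict $\theta$, $V$ and all elements of $\Lambda\g^*$ to $\p$. Consider the open subset
\[
Y=\{(x,\theta)\mid x\in M_\p,\ \rank\theta\geq2,\ \theta\notin\R V(x)\}
\]
of the bundle $\Hom(\p,TM)$, and the function
\[
P_\alpha(x,\theta)=\sum_Ie^I\wedge\theta^*\beta_I(x)\in\Lambda^{d+1}\p^*\cong\R\,.
\]
Along a field, $P_\alpha$ is the restriction of $\d\cL_\alpha[z]$ to $\p$. By varying the field we can move $(z(g),\theta(g))$ in any direction in $\Hom(\p,TM)$. If $z$ is critical, Lemma \ref{lemma-EL} therefore shows that $(z(g),\theta(g))$ is a critical point of $P_\alpha$. The critical value is zero, because $P_\alpha$ is homogeneous of degree two in $\theta$. Hence it suffices to show that zero is a regular value of $P_\alpha|_Y$ for generic $\alpha$.

By Lemma \ref{lemma-generic}(i), we must check that $P_\alpha(x,\theta)$ is a non-constant function of $\alpha$ at each point of $Y$. The test value \eqref{test} contributes
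\[
V^*\tau\wedge\nu\wedge\theta^*\tau\wedge\theta^*\sigma\,.
\]
This is non-zero for a suitable $\nu$ if $V^*\tau$, $\theta^*\tau$ and $\theta^*\sigma$ are linearly independent.

If $\rank\theta=2$, then $\im\theta^*\neq\p^*$. Since $V^*$ is onto, we can choose $\tau$ with $V^*\tau\notin\im\theta^*$ and $\theta^*\tau\neq0$, by avoiding two proper subspaces. We then choose $\sigma$ with $\theta^*\sigma$ independent of $\theta^*\tau$.

If $\rank\theta\geq3$, it is enough to find $\tau$ with $V^*\tau\wedge\theta^*\tau\neq0$. Suppose that there is none. Then $\theta^*\tau=\lambda(\tau)V^*\tau$ whenever $V^*\tau\neq0$. If $V^*\tau_1$ and $V^*\tau_2$ are independent, then $\lambda(\tau_1)=\lambda(\tau_1+\tau_2)=\lambda(\tau_2)$. It follows that $\lambda$ is constant, so $\theta=\lambda V$. This is excluded on $Y$.
\end{proof}

\begin{lemma}\label{lemma-multiple}
Let $\p\subset\g$ be a subspace of dimension $d+1$. For generic $\alpha$ the following holds. If $z$ is critical and $z(g)\in M_\p$, then $\theta(g)|_\p$ is not a non-zero multiple of $V(z(g))|_\p$.
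\end{lemma}

\begin{proof}
Again we restrict everything to $\p$. Since $K_\beta$ is linear, it suffices to show that the section $K_\beta V$ of $\Lambda^d\p^*\otimes T^*M$ has no zeros on $M_\p$. The test value \eqref{test} contributes
\[
(V^*\tau\wedge\nu\wedge V^*\sigma)\otimes\tau\,.
\]
A volume form identifies $\Lambda^d\p^*$ with $\p$. If $V^*\tau\neq0$, the $d$-forms divisible by $V^*\tau$ correspond to the vectors $\xi$ with $\tau(V_\xi)=0$. These $d$-forms are decomposable and $V^*$ is onto, so each of them can be written as $V^*\tau\wedge\nu\wedge V^*\sigma$. Thus we obtain $\xi\otimes\tau$ whenever $V^*\tau\neq0$ and $\tau(V_\xi)=0$.

Fix a non-zero $\xi_0\in\p$. If $\tau(V_{\xi_0})\neq0$, then every class in $\p/\R\xi_0$ has a representative $\xi$ with $\tau(V_\xi)=0$. Such covectors $\tau$ span $T_x^*M$. Hence the linear part of $\alpha\mapsto(K_\beta V)(x)$ projects onto $(\p/\R\xi_0)\otimes T_x^*M$. Its rank is at least $dn>n$, and Lemma \ref{lemma-generic}(ii) applies.
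\end{proof}

\begin{lemma}\label{lemma-low}
For generic $\alpha$, no critical field has $\rank\theta=1$ on a non-empty open set.
\end{lemma}

\begin{proof}
\emph{Step 1: a generic property.}
Fix rational vectors $\xi_1,\ldots,\xi_d$ spanning a $d$-dimensional subspace $\p$. For a function $h$ of $t=(t_1,\ldots,t_{d-1})$ with $h(0)=0$, put
\[
\varphi_h(t)=\exp\big(t_1\xi_1+\ldots+t_{d-1}\xi_{d-1}+h(t)\xi_d\big)\,.
\]
For $x\in M_\p$ and a non-zero $v\in T_xM$, define a function $\psi$ by
\[
\varphi_h^*\big(\beta^x(v,\cdot)\big)=\psi(t)\,\d t\,,\qquad\d t=\d t_1\wedge\ldots\wedge\d t_{d-1}\,.
\]
It takes values in the annihilator $v^\perp\subset T_x^*M$, which has dimension $n-1\geq2$. We claim that, for generic $\alpha$, there are no $x$, $v$ and $h$ for which $\psi$ vanishes identically near $t=0$.

The $k$-jet of $\psi$ at $0$ depends on $h$ only through its Taylor polynomial of degree $k+1$. Let $Y$ be the manifold of triples $(x,v,h)$ in which $h$ is such a polynomial. The $k$-jet of $\psi$ is a section of a vector bundle $E$ over $Y$, depending affinely and continuously on $\alpha$, and
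\[
\dim Y=2n-1+\binom{k+d}{d-1}\,,\qquad\rank E=(n-1)\binom{k+d-1}{d-1}\,.
\]
As $k\to\infty$, both binomial coefficients tend to infinity and their ratio $\frac{k+d}{k+1}$ tends to one. So we can fix $k$ with $\rank E>\dim Y$. By Lemma \ref{lemma-generic}(ii), the claim follows once we show that the term $\dg\dM\alpha$ can contribute an arbitrary $v^\perp$-valued germ to $\psi$.

\emph{Step 2: prescribing $\psi$.}
Fix $(x,v,h)$ and let $f(t)$ be any germ with values in $v^\perp$. The map $t\mapsto\varphi_h(t)\cdot x$ is an embedding near $0$, because $x\in M_\p$. Extend the vectors $\varphi_h(t)_*v$ from its image to a nowhere vanishing vector field $X$ near $x$. Extend the covectors $f(t)\circ\varphi_h(t)_*^{-1}$ to a 1-form $\tau$ with $\tau(X)=0$. In coordinates with $X=\partial/\partial x^1$ we have $\tau=\sum_{j\geq2}\tau_j\,\d x^j$, and the 1-form
\[
a=\sum_{j\geq2}\Big(\int_0^{x^1}\tau_j\,\d x^1\Big)\d x^j
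\]
satisfies $X\ip\d a=\tau$. We extend $a$ to $M$ by a cut-off, without changing it near $x$.

Choose $\nu\in\Lambda^{d-2}\g^*$ such that $\varphi_h^*\nu\neq0$ at $t=0$. Then $\varphi_h^*\nu=u\ip\d t$ for a vector field $u$ with $u(0)\neq0$. For $\alpha=\nu\otimes a$, Equation \eqref{d-on-G} gives
\[
\varphi_h^*\big((\dg\dM\alpha)^x(v,\cdot)\big)=\d\big(f\,\varphi_h^*\nu\big)=\big(u(f)+f\operatorname{div}u\big)\,\d t\,.
\]
We can give $u(f)+f\operatorname{div}u$ any prescribed value by solving a linear ordinary differential equation for $f$ along $u$. This proves the claim. We impose it for all rational $\xi_1,\ldots,\xi_d$.

\emph{Step 3: critical fields of rank one.}
Suppose that $z$ is critical and $\rank\theta=1$ on an open set. After a right translation we may assume that this set contains the identity. The map $y(g)=g^{-1}\cdot z(g)$ has constant rank one. Near the identity we can therefore write $y=\gamma\circ s$, where $\gamma$ is an immersed curve and $s$ is a submersion vanishing at the identity. Put $x=\gamma(0)$ and $v=\gamma'(0)$. By \eqref{rank-one}, the pull-back of $\beta^x(v,\cdot)$ to the hypersurface $\{s=0\}$ vanishes.

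Choose rational $\xi_1,\ldots,\xi_d$ such that the vectors $V_{\xi_i}(x)$ are independent and $\partial_{\xi_d}s\neq0$ at the identity. The implicit function theorem gives $h$ with $s\circ\varphi_h=0$ near $t=0$. The corresponding $\psi$ vanishes identically, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Symmetry group solutions are critical by Lemma \ref{lemma-K}(i). For the converse, take $\alpha$ such that Lemma \ref{lemma-low} holds, and such that Lemmas \ref{lemma-high} and \ref{lemma-multiple} hold for all rational $\p$. Let $z$ be critical.

Suppose that $\rank\theta(g)\geq2$ at some point. Since $\rank V(z(g))\geq d+1$, there is a rational subspace $\p$ of dimension $d+1$ on which $V(z(g))$ is injective and $\theta(g)$ has rank at least two. This contradicts Lemmas \ref{lemma-high} and \ref{lemma-multiple}. Hence $\theta$ has rank one on the open set where it is non-zero. By Lemma \ref{lemma-low}, this set is empty.
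\end{proof}

The points whose orbits have dimension at least three form an open invariant subset of $M$. Theorem \ref{thm-main} shows that the restriction of any action to this subset is variational in degree 2.

\subsection{Actions on curves and surfaces}

For $d=2$, the bound in Theorem \ref{thm-main} cannot be lowered.

\begin{prop}\label{prop-surface}
If $n=1$, the action is not variational in any degree. If $n=2$, it is not variational in degree 2.
\end{prop}

\begin{proof}
Let $\cL$ be a Lagrangian $d$-form for which all symmetry group solutions are critical. We use Lemma \ref{lemma-K}(ii). If $\beta=0$, then all fields $g\cdot\gamma(s(g))$ are critical. This settles the case $n=1$.

Now let $n=d=2$ and $\beta(x)\neq0$. Choose coordinates $y^1,y^2$ near $x$. By \eqref{d-on-G}, the 1-forms $B_y=\beta^y(\partial/\partial y^1,\partial/\partial y^2)$ on $G$ are closed. Let $f(\cdot,y)$ be the local primitive of $B_y$ which vanishes at the identity, and let $\gamma$ be an immersed curve with $\gamma(0)=x$. The equation $s=f(g,\gamma(s))$ defines a function $s(g)$ near the identity. It satisfies
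\[
\Big(1-\frac{\partial f}{\partial y}\,\gamma'(s)\Big)\,\d s=B_{\gamma(s)}\,.
\]
Hence $B_{\gamma(s)}\wedge\d s=0$, so \eqref{rank-one} holds and the field $g\cdot\gamma(s(g))$ is critical. At the identity we have $\d s=B_x\neq0$, so it is not a symmetry group solution.
\end{proof}

\begin{cor}\label{cor-transitive}
A transitive action is variational in degree 2 if and only if $n\geq3$.
\end{cor}

\subsection{Example: Riccati flows on projective space}

Theorem \ref{thm-main} does not single out a Lagrangian, but in concrete cases a natural one may be available. Let $G=SL(m+1,\CC)$, regarded as a real Lie group, act on $M=\CC P^m$ with $m\geq2$. In an affine chart, $\theta=0$ is a family of non-commuting Riccati equations.

At each point $x$, every complex linear map of $T_xM=\CC^m$ is the linearisation of some $V_\xi$ that vanishes at $x$. If this map is the identity, then $(\Lie_\xi\sigma)(x)=2\sigma(x)$ for every 2-form $\sigma$. So there is no non-zero invariant 2-form, and by Proposition \ref{prop-one} the action is not variational in degree 1.

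Let $\omega$ be the Fubini-Study form and put $\cL=\widehat\omega-\omega$, where the second term is pulled back from $M$. Explicitly,
\[
\cL[z](\partial_\xi,\partial_\eta)=\omega(V_\eta,\partial_\xi z)-\omega(V_\xi,\partial_\eta z)+\omega(V_\xi,V_\eta)\,.
\]
We have $\d\cL=\widehat{\dg\omega}$, so $\cL$ is of quadratic type and its Euler-Lagrange equations are \eqref{EL-two}. We show that it is non-degenerate.

For each Hermitian operator $S$ on $T_xM$, choose $\xi(S)$ such that $V_{\xi(S)}$ vanishes at $x$ and has linearisation $\frac12S$. Then $(\Lie_{\xi(S)}\omega)(x)=\omega(S\,\cdot,\cdot)$, and \eqref{EL-two} gives
\[
S\,\theta_{\xi(S')}=S'\,\theta_{\xi(S)}\,.
\]
Let $v=\theta_{\xi(\mathbf 1)}$. Taking $S'=\mathbf 1$ we find $\theta_{\xi(S)}=Sv$, and hence $[S,S']v=0$ for all $S,S'$. These commutators span $\mathfrak{su}(m)$, so $v=0$. Equation \eqref{EL-two} with $\xi=\xi(\mathbf 1)$ now gives $\theta_\eta\ip\omega=0$ for every $\eta\in\g$. Thus $\theta=0$.

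\section{Non-degenerate Lagrangian forms and arbitrary orbits}
\label{sec-nondeg}

If the orbits have one more dimension and $M$ is not too small, differential consequences are no longer needed.

\begin{thm}\label{thm-nondeg}
Let $d\geq2$ and $n\geq7$, and suppose that all orbits have dimension at least $d+2$. Then $\cL_\alpha$ is non-degenerate for generic $\alpha$.
\end{thm}

For $d=3$ the structure constants of $\g$ enter $\dg\alpha$, and they can take over the role of large orbits. We call a five-dimensional subspace $\p\subset\g$ a \emph{free 5-plane} if the five vectors of a basis and their ten brackets are linearly independent.

\begin{thm}\label{thm-groups}
Suppose that $\g$ contains a free 5-plane, and let $d=3$. For every action of $G$ on a manifold of dimension $n\geq2$, the form $\cL_\alpha$ is non-degenerate for generic $\alpha$. In particular, every such action is variational in degree 3, with a Lagrangian that is affine in the velocities and satisfies the closure relation.
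\end{thm}

Both proofs rest on the following count, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lemma-count}
Let $\p$ and $T$ be vector spaces of dimensions $p$ and $n$, and let $\theta\in\Hom(\p,T)$ have rank $\rho\geq1$. The linear map $\beta\mapsto K_\beta\theta$ from $\Lambda^{d-1}\p^*\otimes\Lambda^2T^*$ to $\Lambda^d\p^*\otimes T^*$ has rank
\[
c(\rho)=n\left(\binom pd-\binom{p-\rho}d\right)-\binom{\rho+1}2\binom{p-\rho}{d-1}\,.
\]
\end{lemma}

We apply it as follows. Fix a $p$-dimensional subspace $\p\subset\g$ and a fibre metric on $\Hom(\p,TM)$. The pairs $(x,\theta)$ with $\rank\theta=\rho$ and $|\theta|=1$ form a manifold of dimension $D(\rho)-1$, where
\[
D(\rho)=n+\rho(n+p-\rho)\,.
\]
Suppose that, for every $\rho$ and all such pairs over an open subset of $M$, the linear part of $\alpha\mapsto(K_\beta\theta)|_\p$ has rank at least $D(\rho)$. Lemma \ref{lemma-generic}(ii) then shows that, for generic $\alpha$, we have on this subset
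\begin{equation}\label{injective-p}
K_\beta\theta=0\quad\Longrightarrow\quad\theta|_\p=0\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-nondeg}]
Let $\dim\p=d+2$, $x\in M_\p$ and $T=T_xM$. Let $S\subset\Lambda^{d-1}\p^*\otimes\Lambda^2T^*$ be the span of the test values \eqref{test}, restricted to $\p$. We first show that $S$ has codimension at most $d+2$. The quotient by $S$ is spanned by the classes of
\[
(V^*\tau_1\wedge\ldots\wedge V^*\tau_{d-1})\otimes(\tau_d\wedge\tau_{d+1})\,.
\]
This class is alternating in the first $d-1$ arguments and in the last two, and it vanishes if $\tau_1=\tau_d$. Hence it is alternating in all arguments. It vanishes if $V^*\tau_1=0$, so it depends only on $V^*\tau_1\wedge\ldots\wedge V^*\tau_{d+1}$. The space $\Lambda^{d+1}\p^*$ has dimension $d+2$, which gives the bound.

The rank that we need to estimate is therefore at least $c(\rho)-d-2$. For $\rho=1$ nothing is lost. Indeed, if $\theta=b\otimes v$, the test values with $\tau(v)\neq0$ and $\sigma(v)=0$ contribute non-zero multiples of $(V^*\tau\wedge\nu\wedge b)\otimes\sigma$. These span $(\Lambda^{d-1}\p^*\wedge b)\otimes v^\perp$, which has dimension $c(1)$. We obtain the following table.
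\[
\begin{array}{c|c|c|c}
\rho&\text{lower bound for the rank}&\text{upper bound for }D(\rho)&\text{difference for }d=2\\\hline
1&\frac12(n-1)d(d+1)&2n+d+1&n-6\\[2pt]
2&\frac12nd(d+3)-4d-2&3n+2d&2n-14\\[2pt]
3&\frac12n(d+1)(d+2)-d-8&4n+3d-3&2n-13\\[2pt]
\geq4&\frac12n(d+1)(d+2)-d-2&n(d+3)&n-4
\end{array}
\]
In the last row we used $\rho(n+p-\rho)\leq np$. For $n\geq7$ the differences are non-negative at $d=2$ and increase with $d$. Hence, for generic $\alpha$, the implication \eqref{injective-p} holds on $M_\p$ for all rational $\p$ of dimension $d+2$. Given $x\in M$ and a non-zero $\theta\in\Hom(\g,T_xM)$, there is such a $\p$ with $x\in M_\p$ and $\theta|_\p\neq0$. So $K_\beta\theta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-groups}]
Let $\p$ be a free 5-plane. Take $\alpha=\nu\otimes a$, where $\nu\in\g^*$ vanishes on $\p$. Then the terms containing Lie derivatives vanish on $\p$, and
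\[
(\dg\dM\alpha)|_\p=(\d\nu)|_\p\otimes\d a\,,\qquad\d\nu(\xi,\eta)=-\nu([\xi,\eta])\,.
\]
Since $\p$ is free, $(\d\nu)|_\p$ can be any element of $\Lambda^2\p^*$. Hence $\alpha\mapsto\beta(x)|_\p$ maps onto $\Lambda^2\p^*\otimes\Lambda^2T_x^*M$ at every $x\in M$, whatever the action is.

For $n\geq3$ we apply Lemma \ref{lemma-count} with $p=5$ and $d=3$:
\[
\begin{array}{c|ccccc}
\rho&1&2&3&4&5\\\hline
c(\rho)&6n-6&9n-9&10n-6&10n&10n\\
D(\rho)&2n+4&3n+6&4n+6&5n+4&6n
\end{array}
\]
We have $c(\rho)\geq D(\rho)$ in all cases, so \eqref{injective-p} holds on $M$ for generic $\alpha$.

For $n=2$, write $\beta(x)|_\p=\mu\otimes\omega_x$, where $\omega_x$ is an area form on $T_xM$. The non-zero decomposable elements of the ten-dimensional space $\Lambda^2\p^*$ form a manifold of dimension seven. Let $Y$ be the nine-dimensional manifold of pairs $(x,\mu'\otimes\omega_x)$ with $\mu'$ non-zero and decomposable. We apply Lemma \ref{lemma-generic}(ii) to $\beta(x)|_\p-\mu'\otimes\omega_x$ on $Y$, and to $\beta(x)|_\p$ on $M$. It shows that, for generic $\alpha$, the form $\mu$ is nowhere zero or decomposable. Then $\mu\wedge b\neq0$ for all non-zero $b\in\p^*$. Since $(K_\beta\theta)(w)|_\p=\mu\wedge\theta^*(w\ip\omega_x)$, we again obtain \eqref{injective-p}.

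We impose \eqref{injective-p} for all rational free 5-planes. Freeness is a rank inequality, so every non-zero $\theta$ has a non-zero restriction to one of them. Hence $K_\beta$ is injective.
\end{proof}

\subsection{Semisimple groups}

\begin{prop}\label{prop-free}
A Lie algebra contains a free 5-plane if its complexification contains $\mathfrak{sl}(4,\CC)$ or a direct sum of ten copies of $\mathfrak{sl}(2,\CC)$. This is the case for all but finitely many real semisimple Lie algebras.
\end{prop}

\begin{proof}
Freeness is expressed by the non-vanishing of minors, which are real polynomials on $\g^5$. So it suffices to find five suitable vectors in the complexification.

In $\mathfrak{sl}(4,\CC)\cong\mathfrak{so}(6,\CC)$ take $\xi_i=E_{i6}-E_{6i}$ for $1\leq i\leq5$, where the $E_{ij}$ are matrix units. Their brackets are $\pm(E_{ij}-E_{ji})$, and together these vectors form a basis.

In the second case, label the ten summands by the pairs $1\leq i<j\leq5$, with standard bases $X_{ij},Y_{ij},H_{ij}$. For $\xi_i=\sum_{j>i}X_{ij}+\sum_{j<i}Y_{ji}$ we have $[\xi_i,\xi_j]=\pm H_{ij}$, and again the fifteen vectors are independent.

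Every complex simple Lie algebra of rank at least four contains $\mathfrak{sl}(4,\CC)$, because its Dynkin diagram contains $A_3$ or $B_3$, and $\mathfrak{so}(6,\CC)\subset\mathfrak{so}(7,\CC)$. So a complex semisimple Lie algebra containing neither subalgebra has at most nine simple factors, each of rank at most three. There are finitely many of these, and each has finitely many real forms.
\end{proof}

\begin{cor}
Let $\g$ be as in Proposition \ref{prop-free}, for example $\mathfrak{su}(m)$ or $\mathfrak{sl}(m,\R)$ with $m\geq4$, or $\mathfrak{so}(p,q)$ with $p+q\geq6$. An action of $G$ is variational in some degree if and only if $n\geq2$, and in that case it is variational in degree 3.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm-groups} with Proposition \ref{prop-surface}.
\end{proof}

\subsection{Examples of obstructions}

The first example shows that the forms of Theorem \ref{thm-main} cannot always be chosen non-degenerate.

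\begin{example}\label{ex-SU2}
Let $SU(2)$ act on itself by left multiplication. This action is variational in degree 2 by Corollary \ref{cor-transitive}. Let $\cL$ be any 2-form of quadratic type and fix $x\in M$. By \eqref{d-on-G}, $\beta^x$ is a closed 1-form on $G\cong S^3$ with values in $\Lambda^2T_x^*M\cong\R^3$. So it is the differential of a map $S^3\to\R^3$, which has a critical point $g$ by compactness. Thus $\beta(\xi_3)$ vanishes at $g\cdot x$ for some $\xi_3\neq0$. Complete $\xi_3$ to a basis $\xi_1,\xi_2,\xi_3$ and put $\theta_{\xi_3}=0$. At $g\cdot x$, the condition $K_\beta\theta=0$ reduces to $\theta_{\xi_2}\ip\beta(\xi_1)=\theta_{\xi_1}\ip\beta(\xi_2)$. These are three linear equations in six unknowns, so $K_\beta$ is not injective.
\end{example}

The second example shows that, for every semisimple group, the degree in Theorem \ref{thm-groups} cannot be lowered.

\begin{example}
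Let $G$ be semisimple and let $M=\g\oplus\R^k$, with the adjoint action on $\g$ and the trivial action on $\R^k$. Choose $k>\dim\g$ such that $n$ is odd. Degree 1 is excluded by Proposition \ref{prop-one}.

Let $\cL$ be a 2-form for which all symmetry group solutions are critical. At a fixed point $x\in\R^k$, the equation $\dg\beta=0$ says that $\beta(x)$ is a 1-cocycle of $\g$ with values in the module $\Lambda^2(\g\oplus\R^k)^*$. By Whitehead's lemma it is the coboundary of some $\omega_x$. Using a linear right inverse of the coboundary map, we can take $\omega_x$ smooth in $x$. For $v\in\R^k$ we get
\[
\beta(\xi)_x(v,w)=\omega_x(v,\xi\cdot w)\,,\qquad\text{where }\xi\cdot w\in\g\,.
\]
This vanishes if $\omega_x(v,\g)=0$, which amounts to fewer than $k$ linear conditions on $v$. On an open subset of $\R^k$ where these conditions have constant rank, there is an immersed curve $\gamma$ whose velocity satisfies them. By Lemma \ref{lemma-K}(ii), all fields $\gamma\circ s$ are critical. So the action is not variational in degree 2.
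\end{example}

The last example shows that the hypothesis on $\g$ in Theorem \ref{thm-groups} cannot be replaced by a lower bound on its dimension.

\begin{example}
Let $G$ be the group of translations and positive dilations of $\R^m$, acting trivially on $\R^3$. Degree 1 is excluded by Proposition \ref{prop-one}. In a suitable basis, $\d e^0=0$ and $\d e^i=e^i\wedge e^0$ for $i\geq1$. Hence every closed element of $\Lambda^k\g^*$ with $k\geq1$ is divisible by $e^0$. For $d\geq2$, the equation $\dg\beta=0$ therefore implies $\beta\wedge e^0=0$. Writing $e^0=\d s$, we see that \eqref{rank-one} holds for every curve $\gamma$. So this action is not variational in any degree.
\end{example}

\section{Conclusions}
\label{sec-conclusions}

The restriction to Hamiltonian actions in the variational theory of \cite{CNSV,CH} is a feature of 1-forms. With 2-forms one can describe every action whose orbits have dimension at least three. With 3-forms one can describe every action on a manifold of dimension at least two, for all but finitely many semisimple Lie algebras. In both cases the Lagrangian is autonomous, globally defined and affine in the velocities, it satisfies the closure relation, and it needs no auxiliary fields.

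It follows that the existence of such a multiform in degree $d\geq2$ does not by itself indicate that the flows are Hamiltonian or integrable. In view of Remark \ref{rem-coboundary}, a natural place to look for that information is the cohomology class of $\beta$.

Some cases remain open. We have no complete criterion for actions that have orbits of dimension at most two when $\g$ contains no free 5-plane. We do not know whether the bound $n\geq7$ in Theorem \ref{thm-nondeg} is necessary, or whether the bound $d+1$ in Theorem \ref{thm-main} is sharp for $d\geq3$. Finally, our existence proofs rely on genericity, and it would be useful to have explicit forms, like the one for Riccati flows, for other homogeneous spaces.

\begin{thebibliography}{99}

\bibitem{Anderson}
I.~M. Anderson. Introduction to the variational bicomplex. \emph{Contemp. Math.} 132 (1992), 51--73.

\bibitem{CDS}
V.~Caudrelier, M.~Dell'Atti and A.~A. Singh. Lagrangian multiforms on coadjoint orbits for finite-dimensional integrable systems. \emph{Lett. Math. Phys.} 114 (2024), 34.

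\bibitem{CH}
V.~Caudrelier and D.~Harland. On the geometry of Lagrangian one-forms. arXiv:2412.14700.

\bibitem{CNSV}
V.~Caudrelier, F.~Nijhoff, D.~Sleigh and M.~Vermeeren. Lagrangian multiforms on Lie groups and non-commuting flows. arXiv:2204.09663.

\bibitem{FLZ}
Y.~Fr\'egier, C.~Laurent-Gengoux and M.~Zambon. A cohomological framework for homotopy moment maps. arXiv:1409.3142.

\bibitem{GM1}
G.~Gaeta and P.~Morando. A variational principle for volume-preserving dynamics. arXiv:math-ph/0305031.

\bibitem{GM2}
G.~Gaeta and P.~Morando. Variational principles for involutive systems of vector fields. arXiv:math-ph/0406039.

\bibitem{GP}
V.~Guillemin and A.~Pollack. \emph{Differential Topology}. Prentice-Hall, 1974.

\bibitem{Khavkine}
I.~Khavkine. Presymplectic current and the inverse problem of the calculus of variations. arXiv:1210.0802.

\bibitem{LN}
S.~Lobb and F.~Nijhoff. Lagrangian multiforms and multidimensional consistency. \emph{J. Phys. A} 42 (2009), 454013.

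\bibitem{PS}
M.~Petrera and Yu.~B. Suris. Variational symmetries and pluri-Lagrangian systems in classical mechanics. \emph{J. Nonlinear Math. Phys.} 24, Suppl.~1 (2017), 121--145.

\bibitem{PV}
M.~Petrera and M.~Vermeeren. Variational symmetries and pluri-Lagrangian structures for integrable hierarchies of PDEs. arXiv:1906.04535.

\bibitem{RV}
J.~J. Richardson and M.~Vermeeren. Discrete Lagrangian multiforms for ABS equations II: tetrahedron and octahedron equations. arXiv:2403.16845.

\bibitem{SNC}
D.~Sleigh, F.~Nijhoff and V.~Caudrelier. Variational symmetries and Lagrangian multiforms. \emph{Lett. Math. Phys.} 110 (2020), 805--826.

\bibitem{Suris}
Yu.~B. Suris. Variational formulation of commuting Hamiltonian flows: multi-time Lagrangian 1-forms. \emph{J. Geom. Mech.} 5 (2013), 365--379.

\bibitem{SV}
Yu.~B. Suris and M.~Vermeeren. On the Lagrangian structure of integrable hierarchies. In \emph{Advances in Discrete Differential Geometry}, Springer, 2016, 347--378.

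\bibitem{VV}
P.~Vergallo and M.~Vermeeren. Duality of Hamiltonian and Lagrangian formulations for integrable systems. arXiv:2604.19655.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lemma-count}}
\label{app}

Choose bases $b^1,\ldots,b^p$ of $\p^*$ and $v_1,\ldots,v_n$ of $T$ such that $\theta=\sum_{j\leq\rho}b^j\otimes v_j$. With $\beta_{ij}=\beta(v_i,v_j)=-\beta_{ji}\in\Lambda^{d-1}\p^*$ we have
\[
(K_\beta\theta)(v_i)=\sum_{j\leq\rho}\beta_{ij}\wedge b^j\,.
\]
Define the \emph{weight} of a monomial in $\Lambda\p^*$ to be its number of factors from $b^1,\ldots,b^\rho$. The map raises the weight by one. The monomials of degree $d$ and positive weight span a space of dimension $q=\binom pd-\binom{p-\rho}d$. So the image lies in a space of dimension $nq$, and we compute its codimension there.

The components with $i>\rho$ involve only the forms $\beta_{ij}$ with $j\leq\rho<i$. These forms are independent of each other and of the forms which occur in the other components. Hence these components take all values of positive weight. From now on let $i,j\leq\rho$.

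First consider the case $d=2$ and $\beta_{ij}=\sum_{k\leq\rho}t_{ijk}b^k$. If all components vanish, then $t_{ijk}$ is symmetric in $j,k$ as well as skew in $i,j$, and so
\[
t_{ijk}=-t_{jik}=-t_{jki}=t_{kji}=t_{kij}=-t_{ikj}=-t_{ijk}\,.
\]
Thus the map from weight one to weight two is injective. Both spaces have dimension $\rho\binom\rho2$, so it is onto. Multiplying from the left by arbitrary elements of $\Lambda^{d-2}\p^*$, we see that for every $d\geq2$ all values of weight at least two are attained.

It remains to consider the map from weight zero to weight one. It is injective, because $\sum_j\beta_{ij}\wedge b^j$ determines the forms $\beta_{ij}$ if these contain none of $b^1,\ldots,b^\rho$. Its domain has dimension $\binom\rho2\binom{p-\rho}{d-1}$ and its target has dimension $\rho^2\binom{p-\rho}{d-1}$. The codimension of the image is therefore $\binom{\rho+1}2\binom{p-\rho}{d-1}$, as claimed. \qed

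\end{document}
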